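# Ultimate Precision of Weak Value Amplification for an Optomechanical Parameter in Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely an optomechanical coupling can be estimated with single photons when the mirror is read in only a small fraction of the trials and the readout noise is correlated. The optimization covers all adaptive quantum strategies. In the weak-coupling, high-visibility limit, the optimal Fisher information per photon is the inverse of the geometric mean of the noise spectrum. Standard weak value amplification reaches at most the inverse of the arithmetic mean, which can be smaller by an arbitrarily large factor. The optimum is attained by letting each dark port click trigger a short burst of readouts, with an estimator that is unbiased at every coupling strength. If the decision to read can be delayed, the optimum is the squared norm of a triangular Toeplitz matrix, and it is attained with a recirculated photon. For long delays it approaches the limit for strategies that read every trial.

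## I. INTRODUCTION

The precision of a quantum measurement depends on which resources are scarce. Usually one counts probes, but the final readout may be the expensive step. In cavity optomechanics [1], for example, a single photon displaces a mirror by a small fraction of its zero-point motion, whereas observing the mirror takes a bright laser pulse.

Weak value amplification (WVA) [2] suits this situation. A postselection on the photon identifies a few trials with a large displacement, and only those are read. For white noise they contain almost all the Fisher information [3]. This helps when detectors saturate [4], and it has been developed into a general theory of information compression [5–7].

Correlated noise is less well understood (see [8] for a review). Feizpour, Xing and Steinberg [9] showed that postselection improves the signal to noise ratio by spacing out the readouts. Ferrie and Combes [10] pointed out that discarding data cannot increase the Fisher information. Sinclair *et al.* [11] found that background subtraction and optimal partitioning, which read every trial, improve on WVA, typically by a small amount. Reference samples have also been used to remove drifts in a WVA experiment [12].

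Carrasco and Orszag [13] applied WVA to the estimation of an optomechanical coupling. They showed that it matches a direct measurement in white noise with fewer readouts, and that it outperforms that measurement when all readouts are equally correlated. These works compare particular strategies. To our knowledge, the best strategy for given numbers of photons and readouts has not been found.

In this article we find it, for a general stationary noise and in the limit of rare readouts. We prove an upper bound that allows entanglement, quantum memory and feedback, and that holds at finite coupling. We then give protocols that reach it. The simplest uses the interferometer of [13] and keeps the readout running for a few trials after each click. Background subtraction and linear prediction are old ideas. What is new is the exact limit, and the fact that a triggered form of them attains it.

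Section II describes the setup and the allowed strategies. Section III states the main result, constructs the protocols and compares them with earlier ones. Section IV discusses the scope of the results. The longer proofs are in the appendices.

## II. SETUP FOR PARAMETER ESTIMATION

### A. Optomechanical system

We use the model of [13]. A mirror divides a cavity into two sides, placed in the two arms of an interferometer. In each of $N$ trials the mirror starts in its ground state and interacts with one photon through

$$\hat U=\exp(-i\theta\hat\sigma\hat P),\qquad \theta=4g. \tag{1}$$

Here $\hat\sigma=\pm1$ labels the side occupied by the photon, and $g$ is the vacuum optomechanical coupling divided by the mechanical frequency. Positions are in units of the zero-point fluctuation, and $[\hat Q,\hat P]=i$.

We also include a finite visibility $0<V<1$, which multiplies the coherence between the two sides in each trial. Let $\varphi$ be the standard normal density and $\Pi_s$ the projector on $\hat\sigma=s$. Finding the mirror at position $q$ transforms the state of the light as

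$$\rho\mapsto\sum_{s,s'=\pm1}\varphi(q-\theta\bar s)\,D^{|s-s'|/2}\,\Pi_s\rho\Pi_{s'}, \tag{2}$$

where $\bar s=(s+s')/2$ and $D=Ve^{-\theta^2/2}$. If the mirror is not read, $q$ is integrated out.

### B. Readout noise

Reading trial $j$ gives $r_j=q_j+\xi_j$. The technical noise $\xi$ is a stationary, zero-mean Gaussian process, independent of the light and of which trials are read. Including the zero-point noise, the covariance is

$$C_{jk}=\delta_{jk}+\langle\xi_j\xi_k\rangle=\int_{-\pi}^{\pi}e^{i(j-k)\nu}\Big[S(\nu)\frac{d\nu}{2\pi}+d\mu_s(\nu)\Big]. \tag{3}$$

The spectrum $S\ge1$ is even and integrable. We assume it is lower semicontinuous, which admits all continuous spectra as well as integrable power-law divergences. The singular part $\mu_s$, which describes offsets and sharp lines, is arbitrary.

We write $S_{\min}$ for the essential infimum of $S$. Its arithmetic and geometric means are

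$$S_A=\int S\,\frac{d\nu}{2\pi},\qquad S_G=\exp\int\ln S\,\frac{d\nu}{2\pi}. \tag{4}$$

### C. Measurement strategies

A strategy may prepare any state of the photons and of auxiliary systems. Between trials and at the end, it may apply any operation or measurement to them, depending on all earlier outcomes and readouts. A photon may be reused, and each pass counts as one trial.

The strategy also chooses the set $R$ of trials that are read. It has *delay* $d$ if the decision to read trial $t$ is made after trial $t+d$ and before trial $t+d+1$. The value $r_t$ is revealed immediately after that decision. The last $d$ decisions are made in order after trial $N$.

The setup of [13] has $d=0$. A delay $d>0$ corresponds to $d+1$ mirrors used in rotation, or to a delay line for an optical meter. The mean number of readouts is $M=\langle|R|\rangle$, and we impose the budget $M\le pN$.

## III. FISHER INFORMATION ANALYSIS

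Let $\mathcal I$ be the classical Fisher information about $\theta$ in the complete record, including all photon detections. The information about $g$ is $16\,\mathcal I$.

The result is expressed through the whitening filter of the noise,

$$A(z)=\exp\Big[-\int\frac{e^{i\nu}+z}{e^{i\nu}-z}\ln S(\nu)\frac{d\nu}{4\pi}\Big]=\sum_{k\ge0}a_kz^k. \tag{5}$$

Its coefficients are real, $|A(e^{i\nu})|^2=1/S(\nu)$ almost everywhere, and $a_0^2=1/S_G$. Define

$$T_d=\begin{pmatrix}a_0&a_1&\cdots&a_d\\&a_0&\ddots&\vdots\\&&\ddots&a_1\\0&&&a_0\end{pmatrix},\qquad \Lambda_d=\|T_d\|^2, \tag{6}$$

where the norm is the largest singular value.

We consider the regime of rare readouts, high visibility and weak coupling,

$$p\to0,\qquad \frac{1-V}{p}\to0,\qquad\frac{\theta^2}{1-V}\to0. \tag{7}$$

**Main result.** *Take $N\to\infty$ and then the limit (7). The supremum over all strategies with delay $d$ and $M\le pN$ satisfies*

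$$\sup\frac{\mathcal I}{N}\longrightarrow\Lambda_d,\qquad\text{and in particular}\qquad\Lambda_0=\frac1{S_G}. \tag{8}$$

*This holds for both the upper and the lower limit in $N$.*

The proof uses two classical theorems.

*Szegő's theorem* [14]. Let $C^{(L)}$ be the covariance matrix of $L+1$ consecutive trials. Let $\alpha^{(L)}=(1,\alpha_1,\dots,\alpha_L)$ minimize $\alpha^TC^{(L)}\alpha$ subject to $\alpha_0=1$, and call the minimum $\Delta_L$. If $\ln S$ is integrable, as it is here, then for any $\mu_s$ and every fixed $k$,

$$\Delta_L\to S_G,\qquad\alpha_k^{(L)}/\sqrt{\Delta_L}\to a_k\qquad(L\to\infty). \tag{9}$$

*The Carathéodory–Fejér theorem* [15]. Given $a_0,\dots,a_d$, there is a rational function $h$, with no poles in the closed unit disc, whose first Taylor coefficients are $a_0,\dots,a_d$ and whose modulus on the unit circle equals $\|T_d\|$.

### A. Upper bound

Choose any filter $B(z)=1+\sum_{k>d}b_kz^k$ and any constant $\Lambda$ such that

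$$\beta=\sum_{k>d}|b_k|<\infty,\qquad|B(e^{i\nu})|^2\le\Lambda S(\nu)\ \text{ almost everywhere}.$$

Set $\epsilon=\theta^2/\ln(1/V)$. Appendix A proves that, for $\epsilon<1$ and every $N$, all strategies with delay $d$ obey

$$\mathcal I\le\frac{\big(\sqrt{\Lambda N}+\beta\sqrt M\big)^2}{1-\epsilon}+\epsilon N. \tag{10}$$

The origin of this bound is causality. The decision to read trial $t$ cannot respond to photons later than $t+d$, so those photons cannot make the readout more likely.

We now optimize $B$. A lower semicontinuous $S\ge1$ is an increasing limit of continuous functions that are at least 1. Approximating these uniformly from below gives even trigonometric polynomials $S_n$ with

$$\tfrac12\le S_n\le S,\qquad S_n\to S\ \text{ pointwise}. \tag{11}$$

Let $A_n$ and $T_{d,n}$ be defined by (5) and (6) with $S_n$ in place of $S$. By the Fejér–Riesz factorization, $1/A_n$ is a polynomial.

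Let $h_n$ be the Carathéodory–Fejér function for $A_n$, and put $B=h_n/A_n$. Then $B=1+O(z^{d+1})$, its coefficients are absolutely summable, and

$$|B|^2=\|T_{d,n}\|^2S_n\le\|T_{d,n}\|^2S.$$

In the limit (7), both $\epsilon$ and $M/N$ vanish, so (10) bounds $\mathcal I/N$ by $\|T_{d,n}\|^2$. Dominated convergence in (5) gives $T_{d,n}\to T_d$. This proves the upper half of (8).

### B. Burst strategy

We now attain the bound for $d=0$. Let $|\pm\rangle=(|1,0\rangle\pm|0,1\rangle)/\sqrt2$, where the two entries count photons on the two sides. Every photon is prepared in $|+\rangle$, and in trial $t$ the dark port selects

$$|f_t\rangle=\sqrt{p_0}\,|+\rangle+\eta_t\sqrt{1-p_0}\,|-\rangle. \tag{12}$$

This is the postselection of [13], whose beam splitter imbalance $\delta$ gives $p_0=\delta^2/2$. We have added independent, known, uniformly random signs $\eta_t=\pm1$.

A click in trial $t\le N-L$ triggers the readout of trials $t,t+1,\dots,t+L$. The photons continue as before during the burst, and bursts may overlap.

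Put $m=\sqrt{p_0(1-p_0)}$. By (2), the joint density of a click and a position $q$ is

$$\frac{1+2\eta m}{4}\varphi(q-\theta)+\frac{1-2\eta m}{4}\varphi(q+\theta)-\frac{D(1-2p_0)}{2}\varphi(q). \tag{13}$$

The click probability is therefore

$$P=p_0+(1-D)\big(\tfrac12-p_0\big),$$

and $M\le(L+1)PN$. Let $\chi_t=\eta_t$ if trial $t$ clicks, and $\chi_t=0$ otherwise. The pairs $(\chi_t,q_t)$ are independent, with

$$\langle\chi_t^2\rangle=P,\quad\langle\chi_tq_t\rangle=\theta m,\quad\langle\chi_t^2q_t^2\rangle=P+\frac{\theta^2}2,\quad\langle q_t^2\rangle=1+\theta^2. \tag{14}$$

With $\alpha=\alpha^{(L)}$, our estimator is

$$\hat\theta=\frac{1}{(N-L)m}\sum_{t=1}^{N-L}\chi_t\sum_{k=0}^L\alpha_kr_{t+k}. \tag{15}$$

The later readouts estimate the noise in $r_t$, and the inner sum subtracts that estimate.

The double sum consists of three kinds of terms: $\chi_tq_t$, then $\alpha_k\chi_tq_{t+k}$ with $k\ge1$, and finally $\chi_t\sum_k\alpha_k\xi_{t+k}$. The law of each pair $(\chi_t,q_t)$ is invariant under a joint change of sign. This symmetry, together with the independence of $\xi$, has two consequences.

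First, only terms of the first kind have a nonzero mean. Hence $\langle\hat\theta\rangle=\theta$ **for every $\theta$ and $V$**.

Second, all the terms are mutually uncorrelated. Their variances are, respectively,

$$P+\frac{\theta^2}{2}-\theta^2m^2,\qquad\alpha_k^2P(1+\theta^2),\qquad P\Big(\Delta_L-\sum_{k\ge0}\alpha_k^2\Big).$$

Adding them gives the exact variance

$$\operatorname{Var}\hat\theta=\frac{P\Delta_L+\theta^2\big(\tfrac12-m^2+P\sum_{k\ge1}\alpha_k^2\big)}{(N-L)\,m^2}. \tag{16}$$

Fix $L$ and choose $p_0=p/[2(L+1)]$. In the limit (7) we have $P/m^2\to1$ and $\theta^2/m^2\to0$. The budget is then respected, and $N\operatorname{Var}\hat\theta\to\Delta_L$. The Cramér–Rao inequality gives $\mathcal I/N\ge1/\Delta_L$ in the limit. Letting $L\to\infty$ and using (9) completes the proof of (8) for $d=0$.

The extra readouts cost nothing asymptotically. They are paid for by a lower click probability, which the larger weak value compensates.

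### C. Strategy with a delay

With a delay, one click can amplify the signal in $d+1$ consecutive trials. Let $u=(u_0,\dots,u_d)$ be a real unit vector, padded with zeros to length $L+1$. Appendix B constructs a strategy in which a click heralds weak values close to $u_i/\sqrt{p_0}$ in these trials. In the limit (7), it brings $\mathcal I/N$ arbitrarily close to $u^T(C^{(L)})^{-1}u$ or above it.

To evaluate this quantity, regress each of the $L+1$ noise values on the later ones. The residuals are uncorrelated and have variances $\Delta_{L-t}$, so

$$u^T(C^{(L)})^{-1}u=\sum_{t=0}^{d}\frac1{\Delta_{L-t}}\Big(\sum_{k=0}^{d-t}\alpha_k^{(L-t)}u_{t+k}\Big)^2. \tag{17}$$

By (9), the right side tends to $\|T_du\|^2$ as $L\to\infty$. Choosing the leading singular vector of $T_d$ completes the proof of (8).

As $d$ grows, $\Lambda_d$ increases to the squared norm of the Toeplitz operator of $A$, which is $1/S_{\min}$. Equation (10) with $B=1$ shows that, as $\epsilon\to0$, no strategy exceeds $1/S_{\min}$, even if it reads every trial. A long enough delay thus removes the entire cost of reading rarely.

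### D. White noise

If $S$ is constant, then $\Lambda_0=1/S_{\min}$. Rare readouts lose nothing, in agreement with [3,13].

For $d=0$ this is the only such case. Suppose that every trial is read and the photons are prepared in known, independent, uniformly random eigenstates of $\hat\sigma$. Then $\mathcal I=\operatorname{Tr}(C^{(N-1)})^{-1}$. Applying the decomposition used in (17) to each diagonal entry gives

$$\liminf_{N\to\infty}\frac{\mathcal I}N\ge\sum_ka_k^2=\int\frac1S\frac{d\nu}{2\pi}.$$

By Jensen's inequality, this exceeds $1/S_G$ unless $S$ is constant almost everywhere. Undelayed postselection therefore compresses the information without loss if and only if the spectral density is flat.

### E. Colored noise

We compare (8) with the two established approaches at the same budget.

*No postselection.* If the decision to read each trial precedes its interaction, Appendix A gives

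$$\mathcal I\le\frac{M}{(1-\epsilon)S_{\min}}+\epsilon N. \tag{18}$$

This covers direct measurement, modulation and scheduled background subtraction. Their information per photon vanishes in the limit (7).

*Standard WVA.* Here the photons are independent, the settings are fixed in advance, each click has probability at most $p$, and only the clicked trials are read. We allow the settings to vary from trial to trial, and we allow any estimator. In the weak limit $\theta\to0$, Appendix C gives

$$\limsup_{p\to0}\ \limsup_{N\to\infty}\frac{\mathcal I}N\le\frac1{S_A}. \tag{19}$$

The burst strategy therefore gains at least the factor $S_A/S_G$, which exceeds one for every nonconstant spectrum.

Consider first the model of [13], $C_{jk}=(16/I_0)[(1-\gamma)\delta_{jk}+\gamma]$, with $16(1-\gamma)\ge I_0$. The information about $g$ obtained there saturates near $I_0/(p\gamma)$ as $N$ grows. The correlated part belongs to $\mu_s$, so (8) gives $I_0N/(1-\gamma)$ instead. For this special noise, linear growth also follows from the sign modulation discussed in [11]. Equation (10) shows that nothing does better as $\epsilon\to0$.

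The new gain appears when the correlations decay, as in the model of [9,11],

$$C_{jk}=W\delta_{jk}+c\rho^{|j-k|},\qquad W\ge1,\quad0<\rho<1.$$

Its spectrum factorizes as $S=S_G|1-\lambda e^{i\nu}|^2/|1-\rho e^{i\nu}|^2$. Matching coefficients gives

$$S_G=\frac{v+\sqrt{v^2-4W^2\rho^2}}2,\qquad v=W(1+\rho^2)+c(1-\rho^2),\qquad\lambda=\frac{W\rho}{S_G}. \tag{20}$$

Meanwhile $S_A=W+c$. The gain $S_A/S_G$ diverges as $\rho\to1$ at fixed $c(1-\rho^2)$. Since $a_1/a_0=\lambda-\rho$, a delay of one trial gives

$$\Lambda_1=\frac1{4S_G}\Big(\rho-\lambda+\sqrt{(\rho-\lambda)^2+4}\Big)^2. \tag{21}$$

The table evaluates these formulas for $c=100W$, the noise ratio used in [9], and $\rho=0.99$.

| Strategy | Fraction of trials read | $W\mathcal I/N$ |
|---|---|---|
| Standard WVA, upper bound $1/S_A$ | $\to0$ | 0.0099 |
| Burst with $L=1$, $1/\Delta_1$ | $\to0$ | 0.253 |
| Optimum without delay, $\Lambda_0$ | $\to0$ | 0.270 |
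| Optimum with $d=1$, $\Lambda_1$ | $\to0$ | 0.548 |
| Any strategy, upper bound $1/S_{\min}$ | any | 0.666 |

One extra readout per click already gains a factor of 25. The comparison concerns $p\ll1-\rho$. For more frequent clicks, neighboring clicks can serve as references for one another.

## IV. DISCUSSION

We have obtained the optimal precision of a postselected optomechanical measurement with rare readouts. Standard WVA pays the full variance of the noise at each click. The optimal strategy pays only the part that cannot be inferred from later readouts. It cannot use earlier ones, because the click is not known in advance. A delay relaxes this restriction by the amount given in (6).

The burst strategy needs only a sign modulation and a longer readout gate. Its estimator is unbiased without any prior knowledge of $g$, and it is efficient when $g^2\ll1-V\ll p_0\ll1$ and $L$ is large enough. A wrong noise model changes its variance but introduces no bias. Equation (16) also holds for non-Gaussian noise with the same covariance.

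The condition $\theta^2\ll1-V$ is essential. At perfect visibility, counting photons in an exactly dark port gives the information $\theta^2/(e^{\theta^2}-1)\approx1$ per photon without reading the mirror. This is an instance of the information carried by postselection statistics [16,17]. The term $\epsilon N$ in (10) accounts for it, and shows that it is negligible once the imperfection of the interferometer dominates the back-action.

Our bound assumes, as in [13], that the mirror is reset for each trial and read at most once. At finite $p$ we have the bounds (10) and (16), but we have not determined the exact optimum.

## APPENDIX A: PROOF OF THE UPPER BOUND

The first two steps adapt the classical simulation [18] and purification [19] methods of noisy metrology.

**1. Dephasing.** Put $\ell=\ln(1/V)$, and write $D=\sqrt V\kappa$ with $\kappa=\sqrt Ve^{-\theta^2/2}$. Multiplying the coherences by $\kappa$ is equivalent to applying $\hat\sigma$ with probability $(1-\kappa)/2$. Revealing these independent flips to the observer can only increase $\mathcal I$. The flips themselves carry the information

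$$N\frac{(\partial_\theta\kappa)^2}{1-\kappa^2}\le\frac{N\theta^2V}{1-V}\le\epsilon N.$$

By the chain rule, it remains to bound the information for a fixed pattern of flips, which we absorb into the strategy. The factor $D$ in (2) is then replaced by $\sqrt V$, and the map remains completely positive because $\theta^2<\ell$. The bound obtained below is concave in $M$, so it can be averaged over the patterns.

**2. Purification.** Purify the initial state, and refine all measurements so that each outcome has one Kraus operator. Let $y$ be the list of outcomes, which determines $R$, and let $r$ be the vector of readouts.

For $s\in\{\pm1\}^N$, let $\psi_s(y,r)$ be the vector obtained by applying the Kraus operators of the strategy with $\Pi_{s_j}$ inserted at each trial $j$. It does not depend on $\theta$. The density of the record is

$$\wp(y,r)=\sum_{s,s'}\Big(\prod_jV^{|s_j-s'_j|/4}\Big)f_R(r-\theta\bar s_R)\,\langle\psi_{s'}|\psi_s\rangle,$$

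where $f_R$ is the centered normal density with covariance $C_R$, the restriction of $C$ to $R$.

Let $G$ be the centered normal density of variance $1/\ell$. Let $\tilde f_R$ be the centered normal density with covariance $\tilde C_R$, where

$$\tilde C=C-\epsilon\mathbb 1\ge(1-\epsilon)C.$$

With $n_R=r-\theta x_R$, we have the Gaussian identities

$$\sqrt{G(x_j-s_j)G(x_j-s_j')}=V^{|s_j-s_j'|/4}G(x_j-\bar s_j),$$

$$f_R(r-\theta\bar s_R)=\int d^Nx\,\tilde f_R(n_R)\prod_jG(x_j-\bar s_j).$$

The $\theta$ derivative of $f_R(r-\theta\bar s_R)$ equals $-\bar s_R\cdot\nabla_r$ applied to it. This multiplies the last integrand by $\sum_{j\in R}\bar s_j(\tilde C_R^{-1}n_R)_j$.

Define $\Psi=\sum_s\prod_kG(x_k-s_k)^{1/2}\psi_s$, and define $\Psi_j$ by the same sum with an extra factor $s_j$. Then

$$\wp=\int d^Nx\,\tilde f_R\|\Psi\|^2,\qquad\partial_\theta\wp=\int d^Nx\,\tilde f_R\operatorname{Re}\langle\Psi|Z\rangle,$$

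where

$$Z=\sum_{j\in R}(\tilde C_R^{-1}n_R)_j\Psi_j.$$

The Cauchy–Schwarz inequality gives

$$\mathcal I\le\mathbb E_n\sum_y\int d^Nx\,\|Z\|^2. \tag{A1}$$

Here $n$ is a Gaussian sequence with covariance $\tilde C$, and the vectors are evaluated at $r=\theta x_R+n_R$.

For fixed $n$, regard $x$ and $y$ as orthogonal labels in an enlarged Hilbert space. Then $\Psi$ is the output of a sequence of isometries, and $\Psi_j$ is the output of the same sequence with $\hat\sigma$ inserted at trial $j$. All of these are unit vectors.

**3. Feedback from the readouts.** For $k\in R$, let

$$e_k=\sum_{j\in R,\,j\le k}\Gamma_{kj}n_j$$

be the normalized residual of $n_k$ regressed on the earlier values in $R$. The coefficients $\Gamma_{kj}$ depend only on $R\cap[1,k]$, and $\tilde C_R^{-1}=\Gamma^T\Gamma$. Thus $Z=\sum_{k\in R}e_kY_k$, with $Y_k=\sum_{j\in R,\,j\le k}\Gamma_{kj}\Psi_j$.

Consider the contribution of $e_ke_l\langle Y_k|Y_l\rangle$ to (A1), for $k\le l$. Every insertion in $Y_k$ and $Y_l$ occurs before $r_l$ is revealed. All later operations form a common isometry, so they drop out on summing over the later labels.

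For fixed earlier labels, the remaining inner product depends on $n$ only through the values $n_j$ with $j\in R$ and $j<l$. The same is true of $e_k$ when $k<l$. The residual $e_l$ is independent of these values and has mean zero and variance one. Hence the terms with $k<l$ vanish, and $e_l^2$ may be replaced by one in the others.

Restoring the later isometries and using $\tilde C_R^{-1}\le C_R^{-1}/(1-\epsilon)$, we find

$$\mathcal I\le\frac{\mathbb E_n\,\mathcal N(\Psi_\bullet)^2}{1-\epsilon},\qquad\mathcal N(w_\bullet)^2=\sum_y\int d^Nx\sum_{j,k\in R}(C_R^{-1})_{jk}\langle w_j|w_k\rangle. \tag{A2}$$

The function $\mathcal N$ is a seminorm on sequences of vectors $w_\bullet=(w_j)$.

**4. Causality.** Fix $n$. Let $E_t$ project on the records with $t\in R$, and put $M(n)=\sum_t\|E_t\Psi\|^2$, so that $\mathbb E_nM(n)=M$. If $t+d<j\le N$, the decision on $t$ precedes the insertion at $j$. Therefore

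$$\|E_t\Psi_j\|=\|E_t\Psi\|. \tag{A3}$$

Set $\Psi_j=0$ outside $[1,N]$, and define $z_t=\Psi_t+\sum_{k>d}b_k\Psi_{t+k}$. We bound $\mathcal N(z_\bullet)$ and $\mathcal N(z_\bullet-\Psi_\bullet)$ separately.

Take first scalar sequences with $z_t=\sum_kb_kw_{t+k}$, where $b_0=1$ and $b_1=\dots=b_d=0$. For any $c$ supported on $R$, the Cauchy–Schwarz inequality and Parseval's identity give

$$\Big|\sum_t\bar c_tz_t\Big|^2\le\sum_j|w_j|^2\int|B(e^{i\nu})|^2\Big|\sum_t\bar c_te^{it\nu}\Big|^2\frac{d\nu}{2\pi}\le\Lambda\,(c^\dagger C_Rc)\sum_j|w_j|^2.$$

Maximizing over $c$ yields $z_R^\dagger C_R^{-1}z_R\le\Lambda\sum_j|w_j|^2$. Applying this to each vector component and each record, we obtain

$$\mathcal N(z_\bullet)^2\le\Lambda\sum_j\|\Psi_j\|^2=\Lambda N.$$

Next, $C_R\ge\mathbb 1$, the triangle inequality and (A3) give

$$\mathcal N(z_\bullet-\Psi_\bullet)\le\sum_{k>d}|b_k|\Big(\sum_t\|E_t\Psi_{t+k}\|^2\Big)^{1/2}\le\beta\sqrt{M(n)}.$$

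Thus $\mathcal N(\Psi_\bullet)\le\sqrt{\Lambda N}+\beta\sqrt{M(n)}$. The square of the right side is concave in $M(n)$. Averaging in (A2) and adding the contribution of the flips proves (10).

If each decision precedes its own interaction, then (A3) also holds for $j=t$. Since $C_R\ge S_{\min}\mathbb 1$, it follows that $\mathcal N(\Psi_\bullet)^2\le M(n)/S_{\min}$. This proves (18).

## APPENDIX B: RECIRCULATED PHOTON

Photon recycling in WVA was introduced in [20]. Here it is used to shape the weak values of successive trials.

Fix $L\ge d$ and an integer $K$, and divide the trials into blocks of length $K+L$. Each block uses one photon with modes $|0\rangle,|1\rangle,\dots,|K\rangle,|*\rangle$, starting in $|0\rangle$. For trial $j$ of the block, define the unit vector

$$|U_j\rangle=\sum_{t=1}^Ku_{j-t}|t\rangle+\zeta_j|*\rangle,$$

where $u_i=0$ outside $0\le i\le d$, and $\zeta_j\ge0$ fixes the normalization.

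Let $\hat\sigma_j$ be the reflection that exchanges $|0\rangle$ and $|U_j\rangle$ and fixes their orthogonal complement. Linear optics routes its two eigenspaces through the two sides of the cavity. A known random sign $\eta$, drawn independently for each block, decides which eigenspace goes to which side.

After trial $t+d$, for $1\le t\le K$, mix $|0\rangle$ and $|t\rangle$ on a beam splitter,

$$|0\rangle\mapsto\sqrt{1-p_0}\,|0\rangle+\sqrt{p_0}\,|t\rangle,\qquad|t\rangle\mapsto\sqrt{1-p_0}\,|t\rangle-\sqrt{p_0}\,|0\rangle,$$

and place a detector on mode $|t\rangle$. A click triggers the readout of trials $t,\dots,t+L$, which respects the delay $d$. The remaining trials of the block then use fresh photons in $|+\rangle$, which are discarded.

Put $c=(C^{(L)})^{-1}u$ and $J=c\cdot u=c^TC^{(L)}c$. The statistic of a block is $X=\eta\sum_{k=0}^Lc_kr_{t+k}$ if there is a click at $t$, and $X=0$ otherwise.

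The joint law of the click time and of $\eta q$ does not depend on $\eta$. The technical noise enters $X$ multiplied by this independent sign. Hence the statistics of different blocks are uncorrelated.

Iterating (2) over one block gives a finite sum of Gaussians, from which

$$\langle X\rangle=\theta\,m(D),\qquad\langle X^2\rangle=J\,P(D)+O(\theta^2).$$

Here $P(D)$ is the click probability of the block. Both $m$ and $P$ are polynomials in $D$. At fixed $K$ and $L$, their coefficients and the remainder $O(\theta^2)$ are bounded uniformly in $p_0$.

At $D=1$, the amplitude of a click at $t$ is $\sqrt{p_0}\,[1+O(p_0)]$. With $\hat\sigma_{t+i}$ inserted, for $0\le i\le d$, it is $u_i+O(p_0)$. The correction comes from amplitude that passes from earlier modes through $|0\rangle$, which requires two reflections. The discarded photons contribute zero mean displacement. Therefore

$$m(1)=K\sqrt{p_0}\,J\,[1+O(p_0)],\qquad P(1)=Kp_0\,[1+O(p_0)].$$

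Choose $p_0=p/[2(L+1)]$. In the limit (7), both $1-D$ and $\theta^2$ are $o(p_0)$. The budget is respected, and

$$\partial_\theta\langle X\rangle=K\sqrt{p_0}\,J\,[1+o(1)],\qquad\operatorname{Var}X\le Kp_0J\,[1+o(1)].$$

Any statistic $X'$ satisfies $\mathcal I\ge(\partial_\theta\langle X'\rangle)^2/\operatorname{Var}X'$. Applying this to the sum over blocks gives $\mathcal I/N\ge KJ/(K+L)$ in the limit. This tends to $J$ as $K\to\infty$, as claimed in Sec. III C.

## APPENDIX C: ONE READOUT PER CLICK

In trial $j$, let $\rho_j$ be the photon state after the dephasing $V$. Let $F_j$ be the measurement operator for a click, with $0\le F_j\le\mathbb 1$, and let $P_j=\operatorname{Tr}F_j\rho_j\le p$. The real weak value is

$$w_j=\operatorname{Re}\operatorname{Tr}(F_j\hat\sigma\rho_j)/P_j,$$

and the Cauchy–Schwarz inequality gives $P_jw_j^2\le1$.

By (2), the click probabilities have zero derivative at $\theta=0$. Conditioned on the clicks, the readouts have, to first order in $\theta$, a normal law with mean $\theta w_R$ and covariance $C_R$. Thus

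$$\mathcal I=\langle w_R^TC_R^{-1}w_R\rangle.$$

Replace $C$ by the smaller covariance with spectrum $S_n$ from (11). This can only increase $\mathcal I$. If $S_n$ has degree $L_n$, the new covariance vanishes between trials more than $L_n$ apart.

A click with no other click within distance $L_n$ decouples from the rest. It contributes $w_j^2/\bar S_n$, where $\bar S_n$ is the mean of $S_n$. The other clicks contribute in total at most twice the sum of their $w_j^2$, because $S_n\ge1/2$. Given a click at $j$, the probability of another within distance $L_n$ is at most $2L_np$. Hence

$$\frac{\mathcal I}N\le\frac1{\bar S_n}+4L_np.$$

Letting $p\to0$ and then $n\to\infty$ proves (19).
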